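\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\Real{{\mathbb R}}
\def\cS{{\cal S}}\def\cB{{\cal B}}\def\cM{{\cal M}}\def\cP{{\cal P}}\def\cV{{\cal V}}
\def\th{\theta}\def\yb{{\bar y}}\def\kb{{\bar k}}\def\vf{\varphi}\def\ve{\varepsilon}
\def\wh{\widehat}\def\wt{\widetilde}
\def\be{\begin{equation}}\def\ee{\end{equation}}
\def\scs#1{\section{\sc\large #1}}
\def\scss#1{\subsection{\sc #1}}
\def\scsss#1{\subsubsection{\sc\small #1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\sc Linearization of Chiral Higher Spin Field Equations\\[8pt]
and Regular Type D Instantons}

\vspace{16pt}{\sc\large Abstract}
\end{center}

We rewrite the spin-local field equations of four dimensional chiral higher spin gravity, with nonzero cosmological constant, as the flatness of a connection on spacetime times a circle. The holonomy around the circle linearizes the equations through a convergent transformation. We obtain: (a) all solutions with small, rapidly decreasing Weyl zero-form in a specified class of gauge fields; (b) in Kleinian signature, exact solutions in which the Weyl tensors of all spins and all their on-shell derivatives take arbitrarily prescribed values at a point; and (c) in Euclidean signature, Type D instantons with a continuous parameter for each spin. The latter are smooth on all of $H_4$. Their metric is complete and nowhere degenerate, and their Weyl tensors fall off at the free-field rate.

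\tableofcontents

\scs{Introduction}

Higher spin (HS) gauge theories couple infinitely many massless fields through infinitely many vertices. Generating equations of Vasiliev type \cite{V} encode these vertices in a few constraints on an auxiliary twistor space. They do not say whether the resulting expansions converge, or which free fields belong to actual solutions. Exact solutions are the main source of information on both questions.

Iazeolla, Sezgin and Sundell \cite{ISS} formulated the Vasiliev equations in Euclidean and Kleinian signature, where there are real \emph{chiral models} with half-flat gauge fields. In these models they found the first four dimensional solutions with non-vanishing HS fields, which generalize the Type D gravitational instantons. Those solutions are labelled by discrete parameters and have no weak-field limit. In their explicit examples over $H_4$, the Weyl tensors diverge and the vierbein degenerates at the boundary.

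Much larger families followed, among them black-hole-like, cylindrical and particle solutions \cite{DV,IS11,IS17}; see \cite{review} for a review. They are exact in special twistor-space gauges, and the transformation to the gauge in which Fronsdal fields are read off has been worked out at first order \cite{DIS}. It also emerged that the standard weak-field expansion produces divergent couplings \cite{BKST}. For the chiral model this problem has been overcome. There is now a \emph{spin-local} form of the theory, with explicit vertices to all orders \cite{D22,SS22,SSSV,DP,K25}, and it is the form studied here.

The known solutions of spin-local chiral theories are special. They include the BPST instanton \cite{SY24}, pp-waves \cite{Tran}, a perturbative HS extension of Taub--NUT \cite{SY25}, light-cone solutions built from the classical double copy \cite{MPS}, and zero-form profiles on undeformed AdS \cite{Fal}. There is also a consistent truncation of the gauge fields to spins $s\le2$ \cite{DK}. In it, the scalar on Taub--NUT--AdS is known exactly, and induced Weyl tensors are known to second order \cite{Diaz}. A twistor construction exists for the contraction known as HS self-dual gravity \cite{BHMP}.

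In this paper we solve the spin-local chiral equations without any symmetry assumption. The auxiliary plane turns out to enter only through an angle. The Weyl zero-form becomes a connection on a circle, and the logarithm of its holonomy is gauge equivalent to a free field. We prove that this map can be inverted, and that the inverse gives smooth fields.

Several ingredients have antecedents. Formal maps from HS equations to free ones are the integrating flow of \cite{PV} and the Lax pair of \cite{SS19}. Our starting connection is a commutative analogue of the factorized ansatz of \cite{IS11,IS17}. The shift of $z$ that we use is a reordering of the kind studied in \cite{DIS,DGKV}. The convex polygons of Appendix A are those found for the vertices in \cite{SSSV,DP}. Holonomies around real circles solve self-dual Yang--Mills theory in split signature \cite{Mason}, and products ordered by rays in a quantum torus are familiar from wall-crossing \cite{KS}. What we add is the holonomy form of the chiral equations, the proofs of convergence and regularity, and the following solutions.

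\underline{General solution}:

Let $A$ be a flat HS connection and $\Psi$ a covariantly constant Schwartz function of the oscillators, in the classes defined in Section 2.1. If the $L^1$ norm of the Fourier transform of $\Psi$ is less than a numerical constant $\delta$, then $(A,\Psi)$ determines an exact solution. Every regular solution with small enough Weyl zero-form arises from exactly one such pair. In particular, every small free field of this class is the first term of a \emph{convergent} perturbation series.

\underline{Kleinian solutions}:

In signature $(2,2)$, all the components
\be C_{\alpha_1\dots\alpha_m\dot\alpha_1\dots\dot\alpha_n}(x_0)\ ,\qquad m+n\ \mbox{even}\ ,\ee
and the vierbein at $x_0$ can be prescribed freely, subject only to the reality conditions. Thus every algebraic type occurs, independently for each spin.

\underline{Type D instantons}:

Let $\rho$ be the distance from a totally geodesic plane in $H_4$. For any real sequence $m_0,m_1,\dots$ and all small real $t$, there is a smooth Euclidean solution on the whole of $H_4$ with
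\be C_{\dot\alpha_1\dots\dot\alpha_{2s}}=i\,(2s)!\ \frac{t\,m_s+O(t^2)}{\cosh^{s+1}\rho}\ \bar\lambda_{(\dot\alpha_1}\cdots\bar\lambda_{\dot\alpha_s}\bar\mu_{\dot\alpha_{s+1}}\cdots\bar\mu_{\dot\alpha_{2s})}\ ,\label{typeD}\ee
\be (1-M|t|)^2\,ds^2_{H_4}\ \le\ ds^2\ \le\ (1+M|t|)^2\,ds^2_{H_4}\ .\label{bilip}\ee
Here $M$ is a constant, and for each $s$ the remainder in \eqref{typeD} is uniform on $H_4$. The undotted Weyl tensors have the same form. To our knowledge these are the first exact solutions with gauge fields of all spins for which the metric is shown to be globally regular and complete.

The spin-local equations have the same linearization as the chiral model of \cite{ISS}, and they reproduce its lowest vertices in a suitable field frame. Equivalence to all orders is an open question \cite{D26}. We do not assume it, and our statements concern the spin-local equations.

Section 2 describes the field equations and their form on the circle. The solutions are constructed in Section 3, and open problems are collected in the Conclusions. The estimates are proved in three appendices.

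\scs{The Chiral Model in Various Signatures}

We first give the complex equations, and then their real forms.

\scss{The Complex Field Equations}

We treat $y$, $\yb$ and $z$ as points of $\Real^2$, and write $Y=(y,\yb)$ and $uv=u_\alpha v^\alpha=u_1v_2-u_2v_1$. Hats denote functions of $z$ as well as $Y$. The product of \cite{D22} is
\be (\wh f*\wh g)(z,y)=\int \wh f(z+u',y+u)\,\bar*\,\wh g(z-v,y+v+v')\,e^{iuv+iu'v'}\ ,\ee
where $\bar*$ is the Moyal product in $\yb$ and $1*1=1$. For $K=(k,\kb)\in\Real^4$, let $E_K=e^{i(ky+\kb\yb)}$. The integrals over $u$ and $v'$ give
\be f(z)E_K*g(z)E_L=f(z-l)\,g(z-k)\,e^{-iB(K,L)}E_{K+L}\ ,\qquad B(K,L)=kl+\kb\bar l\ .\label{pw}\ee
We multiply superpositions of plane waves by this rule.

The master fields are a one-form $\wh W(z,Y)$ and a zero-form $C(Y)$ on a manifold $X$. In the conventions of \cite{Fal}, with $d$ the exterior derivative on $X$, the equations of \cite{D22} are
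\begin{gather}
d\wh W+\wh W*\wh W=0\ ,\label{e1}\\
d_z\wh W+d\wh\Lambda+\{\wh W,\wh\Lambda\}=0\ ,\label{e2}\\
dC+\left(\wh W(z;y,\yb)*_YC-C*_Y\wh W(z;-y,\yb)\right)\Big|_{z=-y}=0\ ,\label{e3}
\end{gather}
where $*_Y$ acts at fixed $z$ and
\be \wh\Lambda=z_\alpha dz^\alpha\int_0^1 d\tau\,\tau\,C(-\tau z,\yb)\,e^{i\tau zy}\ .\label{Lam}\ee
The $z$-dependence is fixed by the weak-field expansion
\be \wh W=\sum_{n\ge0}\wh W_n\ ,\qquad \wh W_0=\omega(Y)\ ,\qquad \wh W_n=-\Delta\{\wh W_{n-1},\wh\Lambda\}\ ,\label{wf}\ee
in which $\Delta$ integrates a one-form along the segment from $0$ to $z$.

The component fields are the Taylor coefficients of $\omega$ and $C$. The vierbein is the coefficient of $y^\alpha\yb^{\dot\alpha}$ in $\omega$, and the Weyl tensors are generated by $C(0,\yb)$ and $C(y,0)$. A vacuum has $C=0$ and $\omega=\Omega$, with $\Omega$ flat and quadratic in $Y$. Around it, the linearized curvature of $\omega$ is proportional to $e_\gamma{}^{\dot\alpha}e^{\gamma\dot\beta}\bar\partial_{\dot\alpha}\bar\partial_{\dot\beta}C(0,\yb)$.

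To specify the function classes, write $f=\int d^4K\,\wt f(K)E_K$. We use four algebras $\cS\subset\cB\subset\cM\subset\cP$:
\begin{itemize}
\item $\cM$ consists of the $f$ for which $\wt f$ is a complex measure with all absolute moments finite. The total variation $\|f\|=\int|\wt f|$ obeys $\|f*g\|\le\|f\|\,\|g\|$.
\item $\cB$ consists of the $f\in\cM$ for which $\wt f$ is an integrable function and $\partial_K\wt f$ is also such a measure.
\item $\cS$ is the Schwartz space.
\item $\cP$ is spanned by polynomials times elements of $\cM$.
\end{itemize}
By \eqref{pw}, the product is a convolution with a bilinear phase. Hence $\cS$ is an ideal in $\cP$, and $\cB$ is an ideal in $\cM$. We trade $C$ for its partial Fourier transform
\be \Gamma=\int d^2k\,C(-k,\yb)\,e^{iky}\ ,\qquad c\equiv\wt\Gamma\ .\ee
A configuration is called \emph{regular} if $\Gamma$ and $\omega-\Omega$ are smooth on $X$ with values in $\cS$ and $\cM$, respectively. We shall see that \eqref{wf} then converges.

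\scss{Real Forms}

We consider the non-minimal bosonic model, in which $\omega$ and $C$ are even in $Y$. Let $R_\beta$ be the rotation of $\Real^2$ by $\beta$. The map $f^\dagger(Y)=f(JY)^*$, with $J$ given in Table 1, is an antilinear anti-automorphism. We impose
\be \omega^\dagger=-\omega\ ,\qquad \Gamma^\dagger=-\Gamma\ .\label{real}\ee
These are the reality conditions of \cite{ISS} for $\Phi=iC$, written in a real spinor basis. Since $E_K^\dagger=E_{-J^{-1}K}$, the dagger rotates $k$ by the angle $\alpha$ listed in the table.

\begin{table}[h]\centering
\begin{tabular}{|c|c|c|c|c|}\hline
Signature&Vacuum&Isometries&$J(y,\yb)$&$\alpha$\\\hline
$(2,2)$&$H_{3,2}$&$\mathfrak{so}(3,2)$&$(y,\yb)$&$\pi$\\
$(4,0)$&$H_4$&$\mathfrak{so}(4,1)$&$(R_{\pi/2}y,R_{-\pi/2}\yb)$&$\pi/2$\\
$(4,0)$&$S^4$&$\mathfrak{so}(5)$&$(R_{\pi/2}y,R_{\pi/2}\yb)$&$\pi/2$\\\hline
\end{tabular}
\caption{The real forms of the chiral model.}
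\end{table}

\scss{The Field Equations on the Circle}

A \emph{loop} is a bounded, measurable, $2\pi$-periodic family $F(\th)$ in $\cP$. Derivatives in $\th$ are weak, and a loop with bounded derivative is identified with the integral of that derivative. To a loop we associate
\be \wh F(z,Y)=\int d^4K\ \wt F\big(\arg(z-k);K\big)\,E_K\ .\label{hat}\ee
This is a distribution in $z$, defined by taking $\zeta=z-k$ as independent variable, and it determines $F$. From \eqref{pw},
\be f(z-k)E_K*g(z-l)E_L=(fg)(z-k-l)\ E_K*E_L\ ,\ee
so the product of hatted loops is the Moyal product at fixed $\th$. The form $d\th=d\arg\zeta$ is locally integrable. Therefore the same rule applies to the product of a loop with a one-form $F\,d\th$, and $d_z$ acts on loops as $d\th\,\partial_\th$, with no contribution from $\zeta=0$.

Let $e_\th=(\cos\th,\sin\th)$ and $\vf=\arg k$, and define
\be a(\th)=\int_0^\infty r\,dr\,C(-re_\th,\yb)\,e^{ire_\th y}\ ,\qquad \wt a=c\ \delta(\vf-\th)\ ,\qquad\oint a\,d\th=\Gamma\ .\label{a}\ee
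In \eqref{hat}, the delta function confines $k$ to the segment $k=\tau z$, $0<\tau<1$. On it
\be d^2k\ \delta\big(\vf-\arg(z-k)\big)=|z|^2\tau(1-\tau)\,d\tau\ ,\qquad d\th=\frac{z_\alpha dz^\alpha}{(1-\tau)|z|^2}\ .\label{seg}\ee
Comparison with \eqref{Lam} shows that $\wh\Lambda$ is the image of $a\,d\th$. Thus \eqref{e1} and \eqref{e2} become
\be dW+W*W=0\ ,\qquad \partial_\th W+[a,W]=da\ ,\label{circ}\ee
which say that $W+a\,d\th$ is flat on $X\times S^1$.

Equation \eqref{e3} is the integral of the second of these over the circle. Indeed, transforming in $y$ only, the Fourier density of $\oint W*a\,d\th$ is
\be \int d^2l\ \wt W\big(\arg(k-l);l\big)\,\bar*\,C(l-k)\,e^{-ilk}\ .\ee
Since $e^{ily}*C(y)=e^{ily}C(y+l)$, this equals $\wh W*_YC$ at $z=-y=k$. The other ordering follows in the same way from $C(y)*e^{-ily}=e^{-ily}C(y+l)$.

\scss{Comments on the Weak-Field Expansion}

We still have to check that loops describe exactly the series \eqref{wf}. Commutation with $\Omega$ acts on Fourier transforms as a linear, divergence-free vector field $V$ in $K$, whose coefficients are complex one-forms on $X$. Since $V\vf=O(|K|/|k|)$, the formula
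\be \wt b=-c\,(V\vf)\,\delta(\vf-\th)\label{b}\ee
defines a loop in $\cM$. Applying $V$ to \eqref{a}, we find that the Fourier transform of $\partial_\th b+[a,\Omega+b]$ is $c_\Omega\,\delta(\vf-\th)$, where
\be c_\Omega=-Vc-k_\alpha\int_0^1d\tau\,\tau\,\big[c(\tau k),(v^\alpha c)((1-\tau)k)\big]_{\bar*}\ ,\qquad v=Vk\ .\label{cO}\ee
The second term has the form of the known quadratic vertex \cite{DK}.

As $z$ moves along a segment from the origin, $\arg(z-k)$ sweeps the oriented open arc $I(\th,k)$ from $\arg(-k)$ to $\th$ that is shorter than $\pi$. This arc never contains $\vf$, so $\Delta$ annihilates all terms proportional to $\delta(\vf-\th)$. Hence \eqref{wf} is the image of
\be W=\Omega+b+\sum_{n\ge0}\cV^nw_0\ ,\qquad (\cV w)(\th)=-\int_{I(\th,k)}d\th'\,[a(\th'),w(\th')]\ ,\label{volt}\ee
with $w_0=\omega-\Omega$. The restriction to $I(\th,k)$ is imposed on the Fourier transform of the commutator.

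In Appendix A we prove that, for regular configurations, this series converges and $\wh W$ is smooth in $(x,z,Y)$, with $\wh W|_{z=0}=\omega$. We also prove that every loop in $\Omega+\cM$ obeying the second equation in \eqref{circ} has the form \eqref{volt}. Therefore \emph{the regular solutions of \eqref{e1}--\eqref{wf} are precisely the solutions of \eqref{circ}, smooth in $x$, with $\Gamma\in\cS$ and $W-\Omega$ a loop in $\cM$}.

\scs{Exact Solutions}

We first construct the gauge function on the circle and use it to obtain the general solution. We then specialize to the two signatures.

\scss{The Gauge Function Ansatz}

Suppose that $A$ and $\Psi$ are independent of $\th$ and obey
\be dA+A*A=0\ ,\qquad d\Psi+[A,\Psi]=0\ .\label{free}\ee
Then $A+\Psi\,d\th/2\pi$ is flat, and so is its transform by any invertible loop $g$,
\be W=g^{-1}*dg+g^{-1}*A*g\ ,\qquad a=g^{-1}*\partial_\th g+\frac1{2\pi}\,g^{-1}*\Psi*g\ .\label{ans}\ee
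The problem is to choose $g$ so that $a$ has the form \eqref{a}. We first solve the opposite problem, which is that of Floquet theory.

Given a small $\Gamma$, let $G$ solve $\partial_\th G(\th',\th)=G(\th',\th)*a(\th)$ with $G(\th,\th)=1$. For $\th'\le\th\le\th'+2\pi$,
\be G(\th',\th)=\sum_{n\ge0}\ \int_{\th'<\vf_1<\dots<\vf_n<\th}\ \prod_{i=1}^n d^4K_i\,c(K_i)\ E_{K_1}*\dots*E_{K_n}\ .\label{G}\ee
Define the holonomy, its logarithm and a corrected transport by
\be U(\th)=G(\th,\th+2\pi)\ ,\quad H=\log_*U\ ,\quad p(\th',\th)=e_*^{-(\th-\th')H(\th')/2\pi}*G(\th',\th)\ .\ee
Both $G(\th',\th)$ and $p(\th',\th)$ intertwine $H(\th)$ with $H(\th')$. It follows that $p(\th_1,\th_2)*p(\th_2,\th_3)=p(\th_1,\th_3)$. Moreover $p(\th,\th+2\pi)=1$, so $p$ is periodic in both arguments. To avoid singling out a base point, we average:
\be N=\oint\!\!\oint\frac{d\th'd\th}{4\pi^2}\,p(\th',\th)\ ,\qquad g(\th)=N^{-1/2}*\oint\frac{d\th'}{2\pi}\,p(\th',\th)\ .\label{g}\ee
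The composition law gives
\be g(\th)^{-1}=\oint\frac{d\th'}{2\pi}\,p(\th,\th')*N^{-1/2}\ ,\qquad p(\th',\th)=g(\th')^{-1}*g(\th)\ .\label{ginv}\ee
Consequently
\be \Psi[\Gamma]=g(\th)*H(\th)*g(\th)^{-1}=\Gamma+O(\Gamma^2)\label{Psi}\ee
is independent of $\th$, and $G(\th',\th)=g(\th')^{-1}*e_*^{(\th-\th')\Psi/2\pi}*g(\th)$. Differentiating in $\th$ yields the second equation in \eqref{ans}.

The map \eqref{Psi} has three properties.
\begin{itemize}
\item[(i)] There is a numerical constant $0<\delta<1$ such that \eqref{Psi} has an inverse $\Gamma[\Psi]$ for integrable $\wt\Psi$ with $\|\Psi\|<\delta$. Its range lies in $\|\Gamma\|<1/4$ and contains all $\Gamma$ with integrable $c$ and $\|\Gamma\|<\delta/2$. Both $\Gamma$ and $g$ are norm-convergent power series in $\Psi$.
\item[(ii)] In this domain, $\Psi\in\cS$ if and only if $\Gamma\in\cS$, and then $g^{\pm1}-1$ are loops in $\cB$. Smooth dependence on parameters is preserved in these spaces. This remains true if $B$ in \eqref{pw} is replaced by any real antisymmetric form that depends smoothly on the parameters.
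\item[(iii)] The map and its inverse commute with the rotations $(R_\beta,R_{\beta'})$ of $(y,\yb)$, and with $f\mapsto-f^\dagger$.
\end{itemize}
Properties (i) and (ii) are proved in Appendices B and C. For (iii), a rotation is an automorphism that shifts all angles by a constant, and the averages in \eqref{g} are insensitive to this shift. For the dagger, let primes denote the objects built from $-\Gamma^\dagger$. From $a(\th)^\dagger=-a'(\th+\alpha)$ we get
\be H(\th)^\dagger=-H'(\th+\alpha)\ ,\qquad p(\th_1,\th_2)^\dagger=p'(\th_2+\alpha,\th_1+\alpha)\ .\ee
Then \eqref{g} and \eqref{ginv} give $g(\th)^\dagger=g'(\th+\alpha)^{-1}$, so that $\Psi^\dagger=-\Psi'$. The inverse inherits these symmetries because they preserve the norm.

\scss{The General Solution}

We can now state the main result.

\medskip\noindent{\it Let $A-\Omega\in\cM$ and $\Psi\in\cS$ be smooth on $X$ and obey \eqref{free}, with $\|\Psi\|<\delta$ everywhere. Then $\Gamma=\Gamma[\Psi]$, together with $W$ given by \eqref{ans}, is a regular solution of \eqref{e1}--\eqref{wf}. It is even and real if $A$ and $\Psi$ are. Conversely, every regular solution with $\|\Gamma\|<\delta/2$ arises in this way from a unique pair $(A,\Psi)$.}
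\medskip

For the direct statement, (i) and (ii) give $\Gamma\in\cS$, with $a$ of the form \eqref{a}. Equations \eqref{circ} hold because \eqref{ans} is a gauge transform of a flat connection. Furthermore,
\be W-\Omega=g^{-1}*\big(dg+[\Omega,g]+(A-\Omega)*g\big)\label{WO}\ee
is a loop in $\cM$, since $V$ maps $\cB$ into $\cM$. By Section 2.4 we have a regular solution.

If $A$ and $\Psi$ are real, the proof of (iii) gives $W(\th)^\dagger=-W(\th+\alpha)$. The dagger rotates $k$, and hence the arcs in \eqref{volt}, by the same angle $\alpha$. Thus $\omega^\dagger=-\omega$. Evenness follows in the same way from the rotation $Y\to-Y$.

For the converse, construct $\Psi$ and $g$ from $\Gamma$, and set $A(\th)=g*W*g^{-1}-dg*g^{-1}$. By (ii), this is a loop in $\Omega+\cM$. It is flat and obeys
\be 2\pi\,\partial_\th A+[\Psi,A]=d\Psi\ .\ee
Its Fourier modes $A_n$ with $n\ne0$ lie in $\cM$ and satisfy $2\pi|n|\,\|A_n\|\le2\|\Psi\|\,\|A_n\|$. They therefore vanish, and \eqref{free} follows. The pair is unique because $\Gamma$ determines $\Psi$ and $g$, after which $W$ determines $A$. This completes the proof.

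In particular, take $A=\Omega$. The equation for $\Psi$ is then the linearized zero-form equation, and $t\Psi$ solves it for every complex $t$. By (i) and (ii), the exact fields are holomorphic in $t$ for $|t|\,\|\Psi\|<\delta$. The perturbation series of every component field therefore converges, in a disc that does not depend on the spin.

\scss{Kleinian Solutions with Arbitrary Weyl Tensors}

\scsss{Internal Master Fields}

Let $\Omega$ be a real Kleinian vacuum on a simply connected region $X$, and fix $x_0\in X$. Commutation with $\Omega$ generates real symplectic transformations. Parallel transport from $x_0$ is therefore
\be \Psi(x;Y)=\Psi_0(T_xY)\ ,\qquad T_x\in Sp(4;\Real)\ .\label{kl}\ee
This preserves both $\cS$ and the norm. Hence every even, real $\Gamma_0\in\cS$ with $\|\Gamma_0\|<\delta/2$ is the value at $x_0$ of a regular solution on all of $X$, obtained by taking $\Psi_0=\Psi[\Gamma_0]$.

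\scsss{Spacetime Component Fields}

The bound on the norm does not restrict the components at $x_0$. Prescribe any even formal series obeying \eqref{real}, which here reads $C(y,\yb)^*=-C(-y,\yb)$. By Borel's lemma, followed by symmetrization, it is the Taylor series of a compactly supported smooth function with the same symmetries. Multiply this function by $\chi(|y|^2/\ell^2)$, where $\chi$ is a real cutoff equal to $1$ near the origin. The Taylor series is unchanged, while $c$ is now supported in $|k|\le{\rm const}\cdot\ell$. Thus $\|\Gamma_0\|$, and every moment of $|c|$, is $O(\ell^2)$. For small $\ell$ we obtain a solution with the prescribed components.

To adjust the vierbein, we transform the pair $(\Omega,\Psi)$ by
\be \gamma=\exp_*\big(\chi^\mu(x)\,q_\mu\big)\ ,\qquad q_\mu=i\,q_\mu^{\alpha\dot\alpha}y_\alpha\yb_{\dot\alpha}\,e^{-|Y|^2}\ ,\ee
with real $q_\mu^{\alpha\dot\alpha}$. The real functions $\chi^\mu$ equal $x^\mu-x_0^\mu$ near $x_0$, and are cut off so that $\|\Psi\|<\delta$ still holds. Since $\gamma-1\in\cS$, the result of Section 3.2 applies to the new pair.

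At $x_0$ the zero-form is unchanged, while $A_\mu$ is shifted by $q_\mu$ and $\partial_\mu\Psi$ by $[\Psi,q_\mu]$. By \eqref{WO} and \eqref{volt}, the shift of $\omega_\mu(x_0)$ is linear in $q_\mu$. By the moment bounds of Appendix B, it equals $q_\mu+O(\ell^2)$ in every moment. For small $\ell$, the linear map from $q_\mu^{\alpha\dot\alpha}$ to the shift of $e_\mu^{\alpha\dot\alpha}(x_0)$ is therefore invertible. The vierbein at $x_0$ can thus be given any real value, and in particular an invertible one.

\scss{Euclidean Type D Instantons}

\scsss{Internal Master Fields}

In Euclidean signature, parallel transport is a complex transformation of $Y$, which need not preserve $\cS$. We choose a frame and data for which only its real part acts.

The elements $y_1\yb_1+y_2\yb_2$, $\,y_1\yb_2-y_2\yb_1$ and $i(|y|^2-|\yb|^2)$ obey \eqref{real} and commute with $|Y|^2$. They generate the isometries of a totally geodesic plane $\Sigma\subset H_4$. Let $\Omega_\Sigma$ be the Maurer--Cartan form of the $ax+b$ subgroup, which acts simply transitively on $\Sigma$. It has constant coefficients in an orthonormal coframe $\sigma^1,\sigma^2$.

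The two transvections normal to $\Sigma$ are generated by $i(y_1\yb_1-y_2\yb_2)$ and $i(y_1\yb_2+y_2\yb_1)$. They act by the real symplectic maps
\be T_\xi(y,\yb)=\frac{(y+\xi\yb,\ \yb+\xi y)}{\sqrt\ve}\ ,\qquad \xi=\begin{pmatrix}\xi_1&\xi_2\\ \xi_2&-\xi_1\end{pmatrix}\ ,\qquad\ve=1-|\xi|^2\ ,\ee
where $|\xi|^2=\xi_1^2+\xi_2^2<1$. Let $\Omega_\xi$ be the quadratic connection for which $f\circ T_\xi$ is covariantly constant for every constant $f$. The normal exponential map identifies $H_4$ with $\Sigma$ times the unit disc, and
\be \Omega=\Omega_\Sigma\circ T_\xi+\Omega_\xi\ ,\qquad ds^2_{H_4}=\frac{4|d\xi|^2+(1+|\xi|^2)^2\,ds^2_\Sigma}{\ve^2}\label{H4}\ee
is a global vacuum. The distance $\rho$ from $\Sigma$ is given by $\cosh\rho=(1+|\xi|^2)/\ve$.

For a real Schwartz function $F$ on $[0,\infty)$ and real $t$, we take $A=\Omega$ and
\be \Psi=t\,\Psi_0\circ T_\xi\ ,\qquad \wt\Psi_0(K)=iF(|K|^2)\ .\label{data}\ee
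These are Euclidean counterparts of the cylindrical data of \cite{IS11}. Since $\Psi_0$ is a function of $|Y|^2$, it commutes with $\Omega_\Sigma$, and \eqref{free} holds.

The map $T_\xi$ commutes with $(R_\beta,R_{-\beta})$, so $\Psi$ is invariant under these rotations, which include $J$. Being imaginary, it obeys $\Psi^\dagger=-\Psi$. Its norm $|t|\,\|\Psi_0\|$ is constant. For $|t|\,\|\Psi_0\|<\delta$ we therefore have a real regular solution on all of $H_4$.

\scsss{Spacetime Component Fields}

By (iii), the exact zero-form is invariant under $(R_\beta,R_{-\beta})$ at every point. Hence the Taylor series of $C(0,\yb)$ and $C(y,0)$ have the form
\be C(0,\yb)\simeq i\sum_{s\ge0}\bar\phi_s\,|\yb|^{2s}\ ,\qquad C(y,0)\simeq i\sum_{s\ge0}\phi_s\,|y|^{2s}\ .\ee
Since $|\yb|^2=(\yb_1+i\yb_2)(\yb_1-i\yb_2)\equiv(\bar\lambda\yb)(\bar\mu\yb)$, and likewise for $y$, all Weyl tensors are exactly of Type D.

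At first order $c=itF(|T_\xi K|^2)$, where
\be |T_\xi K|^2=\cosh\rho\ \Big|\kb+\frac{2\xi k}{1+|\xi|^2}\Big|^2+\frac{|k|^2}{\cosh\rho}\ .\ee
At this order, therefore, $\bar\phi_s=t\,m_s/\cosh^{s+1}\rho$ and $\phi_s=t\,m'_s/\cosh^{s+1}\rho$, with
\be \int d^2\kb\,F(|\kb|^2)\,e^{i\kb\yb}\simeq\sum_s m_s|\yb|^{2s}\ ,\qquad \int d^2\kb\,F(|y|^2+|\kb|^2)\simeq\sum_s m'_s|y|^{2s}\ .\ee
The first integral is an arbitrary real radial Schwartz function. By Borel's lemma the $m_s$ can be chosen freely. As an example, $F(r)=e^{-r/2}/2\pi$ gives $m_s=m'_s=(-2)^{-s}/s!$.

To control the exact fields near the boundary, we pass to the variables
\be k^\flat=\sqrt\ve\,k\ ,\qquad \kb^\flat=\frac{\kb+\xi k}{\sqrt\ve}\ ,\qquad\mbox{so that}\qquad T_\xi K=(k^\flat+\xi\kb^\flat,\ \kb^\flat)\ .\label{flat}\ee
This change has unit Jacobian and preserves $\vf$. The constructions of Sections 2.4 and 3.1 therefore keep their form, provided that $B$ and $D=d+V$ are expressed in the new variables, and $V\vf$ in \eqref{b} is read as $D\vf$.

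In the variables $T_\xi K$, the form $B$ and the datum $\wt\Psi$ are constant, and $D$ is $d$ plus the vector field of $\Omega_\Sigma$. By \eqref{flat}, these variables differ from $K^\flat$ by a shear that is linear in $\xi$. Hence, in terms of $K^\flat$:
\begin{itemize}
\item $\wt\Psi$ is a smooth $\cS$-valued function of $\xi\in\Real^2$, with constant norm;
\item $B$ is polynomial in $\xi$;
\item $D-d$ is a combination of $d\xi_1,d\xi_2,\sigma^1,\sigma^2$, whose coefficients are linear vector fields polynomial in $\xi$.
\end{itemize}
Nothing is singular at $|\xi|=1$, and no coefficient depends on the point of $\Sigma$. By (ii), the function $c^\flat(K^\flat)=c(K)$ is smooth in $(\xi,t)$ on the \emph{closed} disc, with values in $\cS$. By \eqref{WO} and \eqref{w0}, the four components of $\omega-\Omega$ are smooth there as well, with values in $\cM$. All of these quantities vanish at $t=0$.

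Returning to the original variables, we have
\be C(0,\yb)=\ve\int d^2\kb^\flat\,c^\flat(0,\kb^\flat)\,e^{i\sqrt\ve\,\kb^\flat\yb}\ ,\qquad C(y,0)=\ve\int d^2\kb^\flat\,c^\flat(-\sqrt\ve\,y,\kb^\flat)\ .\ee
Thus $\bar\phi_s$ and $\phi_s$ are $\ve^{s+1}$ times smooth functions on the closed disc. Together with the first-order result, this proves \eqref{typeD}.

The change in the vierbein is the integral of the Fourier measure of $\omega-\Omega$ against a constant multiple of
\be k_\alpha\kb_{\dot\alpha}=\ve^{-1}\,k^\flat_\alpha\,(\ve\kb^\flat-\xi k^\flat)_{\dot\alpha}\ .\ee
Its components along $d\xi_i$ and $\sigma^i$ are therefore bounded by ${\rm const}\cdot|t|/\ve$. By \eqref{H4}, its operator norm with respect to $ds^2_{H_4}$ is at most $M|t|$ for some constant $M$. This proves \eqref{bilip} for $M|t|<1$. In particular, the vierbein is invertible everywhere and the metric is complete.

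Suppose that all $m_s$ are nonzero. Each $\bar\phi_s$ is analytic in $t$ and has a nonzero first-order term. The same holds for the gauge field of each spin $s\ge1$, whose linearized curvature contains $\bar\phi_s$. Outside a countable set of values of $t$, the Weyl tensors and gauge fields of all spins are thus simultaneously nonzero.

Finally, the parameters cannot all be gauged away. A gauge transformation with loop parameter $\epsilon(\th)$ acts by $\delta a=\partial_\th\epsilon+[a,\epsilon]$, so that $\delta H=[H,\epsilon]$. The trace ${\rm Tr}f=(4\pi)^{-2}\int d^4Y f$ is cyclic when one factor is in $\cS$, and so it provides invariants. As an operator, $\Psi_0$ has an eigenvalue $i\nu_n$ on the $n$-th level of the two dimensional oscillator. As $F$ varies, $(\nu_n)$ runs over all rapidly decreasing real sequences. We find
\be {\rm Tr}\,H^{*j}={\rm Tr}\,\Psi^{*j}=\sum_{n\ge0}(n+1)\,(it\nu_n)^j\ ,\qquad j=1,2,\dots\ .\ee
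These invariants determine the nonzero numbers $t\nu_n$ with their multiplicities. The family therefore has infinitely many continuous gauge invariant moduli, and it meets the gauge orbit of the vacuum only at $tF=0$.

\scs{Conclusions}

The spin-local chiral equations describe a flat connection on $X\times S^1$ whose circle component has its Fourier support on a rotating ray. Near the vacuum, this support condition can always be met by a gauge transformation, which is given by a convergent series. This yields the general small regular solution. It contains Kleinian solutions with arbitrary curvature data at a point, and globally regular Type D instantons that are continuously connected to $H_4$.

Our results have definite limits. The bound on $\|\Psi\|$ is used both to take the logarithm of the holonomy and to invert \eqref{Psi}. Large holonomies are not covered, nor are zero-forms that do not decay in $Y$, such as that of the BPST solution. The minimal model involves $Y\to iY$, which does not act on our function classes. As in \cite{ISS}, the word instanton refers to a Euclidean solution of the chiral model, and we have not evaluated an action.

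The most interesting extension would be to the non-commutative $z$-space of \cite{V,ISS}, where functions of an angle no longer form an algebra. A deformation of the holonomy to that setting could decide whether the two forms of the chiral model are equivalent.

\appendix

\scs{Summation of the Weak-Field Expansion}

{\bf Ordering.} Consider $\cV^nw$. Let $k_0$ be the undotted momentum of $w$, and let $l_j$ be that of the $j$-th factor $a(\th_j)$, counted from the inside. Put $k_j=k_0+l_1+\dots+l_j$ and $l_{n+1}=\zeta=z-k_n$, with $\th_{n+1}=\th$. The integration region is $\th_j\in I(\th_{j+1},k_j)$ for all $j$.

The vector $-k_{j-1}=-k_j+l_j$ lies between $-k_j$ and $l_j$. Hence the arcs are nested and have a common orientation, and the $\th_j$ are monotonic. If $|\wt w(\th)|\le\lambda$ for a fixed finite measure $\lambda$, it follows that
\be \|(\cV^nw)(\th)\|\le 2\,\lambda(\Real^4)\,\frac{(2\|\Gamma\|)^n}{n!}\ .\label{Vn}\ee
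Similar bounds hold for moments and $x$-derivatives, so \eqref{volt} converges in $\cM$.

{\bf Smoothness.} Since $l_{n+1}$ lies between $-k_n$ and $z$, the vectors $-k_0,l_1,\dots,l_{n+1},z$ are ordered within an angle less than $\pi$. Also $\sum_{j\le n+1} l_j=z-k_0$. Thus $l_j=\tau_jz-\sigma_jk_0$, with $(\sigma,\tau)$ in the region
\be P_n:\qquad \sigma_j,\tau_j>0\ ,\qquad\sum_{j=1}^{n+1}\sigma_j=\sum_{j=1}^{n+1}\tau_j=1\ ,\qquad\frac{\tau_1}{\sigma_1}<\dots<\frac{\tau_{n+1}}{\sigma_{n+1}}\ .\ee
Every point of $P_n$ occurs. Indeed, in the basis $(-k_0,z)$ the $l_j$ are ordered in the first quadrant, while $-k_1,\dots,-k_n$ lie in the fourth, so the arc conditions hold.

The Jacobian, the orientation and the sign in \eqref{volt} combine into $(k_0z)^n$. Therefore
\be \wh{\cV^nw_0}=\int\wt w_0(dK_0)\,(k_0z)^n\int_{P_n}d^n\sigma\,d^n\tau\ [C_n,[\dots,[C_1,E_{K_0}]\dots]]_{*_Y}\ ,\label{poly}\ee
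where $C_j=C(-l_j,\yb)\,e^{il_jy}$.

Expand each $C_j$ in plane waves with momenta $L_j=(l_j,\bar l_j)$, and take $r$ derivatives in $(x,z,Y)$ on a compact set. The integrand is then bounded by
\be M^{n+1}\,(1+|K_0|)^r\,\max(1,|k_0z|)^n\prod_j\gamma(L_j)\ ,\ee
with a constant $M$ and a rapidly decreasing $\gamma$, both independent of $n$. For $|k_0z|\le1$ we use ${\rm vol}\,P_n\le1/n!$. For $|k_0z|\ge1$ we return to the variables $l_j$, whose ordering gives $(\int\gamma)^n/n!$. Hence the sum of the terms \eqref{poly} converges with all its derivatives.

Finally, \eqref{b} and \eqref{seg} give the smooth function
\be \wh b=-\int d^2\kb\int_0^1d\tau\,(1-\tau)\,(zv)\,c(K)\,E_K\Big|_{k=\tau z}\ .\ee
Both $\wh b$ and the terms \eqref{poly} with $n\ge1$ vanish at $z=0$, so $\wh W|_{z=0}=\Omega+w_0$.

{\bf Converse.} Let the loop $W\in\Omega+\cM$ obey the second equation in \eqref{circ}, and set $w=W-\Omega-b$. By \eqref{cO}, the Fourier transform of $\partial_\th w+[a,w]$ is $(dc-c_\Omega)\,\delta(\vf-\th)$. Thus $\partial_\th w$ is a loop in $\cM$, and
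\be |\wt w(\th)|\le\lambda\equiv|\wt w(0)|+\oint|\partial_\th\wt w|\,d\th\ .\ee
The last integral is in turn bounded by $|dc-c_\Omega|$ plus twice the convolution of $|c|$ with $\lambda$. It is therefore absolutely continuous, and momenta $k$ parallel to a given $e_\th$ can be ignored in it.

By periodicity, $w(\th)-\int_{I(\th,k)}\partial_{\th'}w\,d\th'$ is independent of $\th$. The delta function does not contribute on the arc, so this constant is
\be w_0=w-\cV w\ .\label{w0}\ee
Iterating this relation and using \eqref{Vn}, we obtain \eqref{volt}.

\scs{Inversion of the Holonomy Map}

Call an \emph{ordered series} an expression
\be \sum_{n\ge0}\int\prod_{i=1}^nd^4K_i\,c(K_i)\ \kappa_n(k_1,\dots,k_n)\ E_{K_1}*\dots*E_{K_n}\ ,\ee
with bounded Borel kernels, whose majorant $\sum_n u^n\sup|\kappa_n|$ has a positive radius of convergence. The series converges in norm when $\|\Gamma\|$ is less than this radius. For $|\th-\th'|\le2\pi$, the transport $G(\th',\th)$ is an ordered series with $|\kappa_n|\le1$.

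The product of two ordered series concatenates their kernels, and is majorized by the product of the majorants. Now substitute for $\Gamma$ an ordered series with kernels $\kappa'_n$ and no constant term. The new kernels are sums over partitions of $(k_1,\dots,k_n)$ into $j$ consecutive blocks. Each term is $\kappa_j$, evaluated on the block sums, times one factor $\kappa'$ for each block. The result is majorized by the composition of the majorants. It follows that $H$, $p$, $N$, $g^{\pm1}$ and $\Psi$ are ordered series, with majorants independent of the angles.

Write $\Psi=\Gamma+Z[\Gamma]$, where $Z$ has a majorant $Z_0(u)=O(u^2)$. The recursion $\Gamma=\Psi-Z[\Gamma]$ determines the kernels of the formal inverse. They are majorized by the local inverse of $u-Z_0(u)$, which is analytic at the origin. Thus $\Gamma[\Psi]$ is an ordered series, and so is $g$ as a function of $\Psi$. Both compositions converge absolutely on small balls, where they equal the identity. This proves (i). The kernels do not involve $B$, and so neither does $\delta$.

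Now let the argument of an ordered series lie in $\cS$, and let it and $B$ depend smoothly on parameters. A moment or a parameter derivative of order $r$ turns the $n$-th term into $O(n^{2r})$ terms. In each of them, at most $2r$ factors are differentiated or multiplied by momenta. The radius of convergence is unaffected, so the sum is smooth with values in $\cM$. The same count shows that, if the argument is $O(\ell^2)$ in every moment, then so is the non-constant part of the sum.

\scs{Regularity of the Holonomy Map}

The kernels in \eqref{G} are discontinuous, so (ii) needs a separate argument. We use the difference of the two half-turn transports,
\be S_\th=G(\th,\th+\pi)-G(\th,\th-\pi)=(U(\th)-1)*G(\th,\th-\pi)\ .\label{S}\ee
Recall that $U-1=g^{-1}*(e_*^\Psi-1)*g$ and that $\cS$ is an ideal. By Appendix B, all other factors and their inverses lie in $\cM$ as soon as $\Psi$ or $\Gamma$ is in $\cS$. In either case, therefore, $\Psi\in\cS$ if and only if $S_\th$ is bounded in $\cS$, and the same holds for parameter derivatives. It remains to compare $S_\th$ with $\Gamma$.

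{\bf A Volterra equation.} Rotate coordinates so that $\th=0$, and write $k=(k_\parallel,h)$. The two terms of $S_\th$ contribute for $h>0$ and $h<0$, respectively. At order $n$, parametrize the momenta with sum $K$ as
\be K_i=\tau_iK+Q_i\ ,\qquad Q_i=(s_i,0,\bar q_i)\in\Real^3\ ,\qquad\tau_i>0\ ,\quad\sum\tau_i=1\ ,\quad\sum Q_i=0\ .\ee
The Jacobian is $|h|^{n-1}$, and $\cot\vf_i=(k_\parallel+s_i/\tau_i)/h$. For $h>0$ the angles increase with $i$. For $h<0$ they decrease, and the term carries the sign $(-1)^{n-1}$. In both cases the ordering reads $s_1/\tau_1>\dots>s_n/\tau_n$. It defines a region $D_n$ that is \emph{independent of $K$}. Hence
\be \wt S_\th=c+\sum_{n\ge2}{\cal T}_n(c,\dots,c)\ ,\label{slab}\ee
\be {\cal T}_n(f_1,\dots,f_n)(K)=h^{n-1}\int_{D_n}d\tau\,dQ\ e^{-i\sum_{i<j}B(K_i,K_j)}\prod_if_i(K_i)\ .\ee
This equation closes on every slab $|h|\le\eta$.

For $\eta\le1$, define on this slab the norm
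\be |f|_r=\max_{|\beta|+j\le r}\ \sup\ \eta^{|\beta|}(1+|K|)^{4+j}\,|\partial^\beta f|\ ,\ee
where $\partial^\beta$ includes derivatives in the parameters, which range over a compact ball.

A derivative of ${\cal T}_n$ acts on $h^{n-1}$, on one $f_i$, or on the phase. In the first case, the weight $\eta$ restores the lost power of $h$. In the other two, the number of derivatives plus powers of momentum on any one $f_i$ rises by at most one. We assign the weight $(1+|K|)^{4+j}$ to the factor with the largest $|K_i|$, using $|K|\le n\max|K_i|$. Each remaining factor is integrated over its $Q_i$, which costs at most $I_0=\int_{\Real^3}(1+|Q|)^{-4}$. The $\tau$-simplex has volume $1/(n-1)!$. Altogether,
\be |{\cal T}_n(f_1,\dots,f_n)|_r\le M_r\,n^{2r+5}\,\frac{(I_0\eta)^{n-1}}{(n-1)!}\prod_i|f_i|_r\ ,\label{Tn}\ee
with $M_r$ independent of $n$, $\eta$ and $\th$.

{\bf From $\Psi$ to $\Gamma$.} Let $\Psi\in\cS$. Then $|\wt S_\th|_r\le M'_r$, uniformly in $\th$ and $\eta$. By \eqref{Tn}, for small $\eta$ the map $f\mapsto\wt S_\th-\sum_{n\ge2}{\cal T}_n(f,\dots,f)$ is a contraction of the ball $|f|_r\le2M'_r$. Its fixed point has $L^1$ norm $O(\eta)$ on the slab, and we take $\eta$ so small that this is less than $1/4$.

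On the other hand, ${\cal T}_n$ is a restricted convolution, so it has norm at most one on $L^1$ of the slab. On the $L^1$ ball of radius $1/4$, the nonlinear part of \eqref{slab} therefore has Lipschitz constant at most $\sum_{n\ge2}n\,4^{1-n}=7/9$. Hence the fixed point coincides with $c$.

The width $\eta$ depends on $r$ but not on $\th$, and the interiors of the slabs cover $\Real^4$ as $\th$ varies. Since $r$ is arbitrary, $c$ is a Schwartz function that depends smoothly on the parameters.

{\bf From $\Gamma$ to $\Psi$.} Let $\Gamma\in\cS$. For $|h|\le1$, the bound \eqref{Tn} with $\eta=1$ controls $\wt S_\th$. For $|h|\ge1$, we differentiate ${\cal T}_n$ as before and then return to the variables $K_i$. The result is bounded by polynomially many convolutions, in each of which all but $2r+1$ factors are $|c|$. We estimate the factor carrying the weight in $L^\infty$, and the others in $L^1$. The sum over $n$ converges because $\|\Gamma\|<1$. Thus $S_\th$ is bounded in $\cS$, and $\Psi\in\cS$.

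{\bf The gauge function.} Let $\chi_\th$ multiply Fourier transforms by the indicator of the half-space $\th<\vf<\th+\pi$. This operation is bounded on $\cB$, uniformly in $\th$. Indeed, the trace of a function on a hyperplane is bounded in $L^1$ by the total variation of its normal derivative, and the same applies after multiplication by powers of $K$.

We have $G(\th,\th+\pi)=1+\chi_\th S_\th$. For $\th\le\th'\le\th+\pi$ it follows that
\be G(\th,\th')=G(\th+\pi,\th')+(\chi_\th S_\th)*G(\th+\pi,\th')\ .\ee
Now $G(\th,\th')-1$ has Fourier support in the sector $[\th,\th']$, while $G(\th+\pi,\th')-1$ has Fourier support in $[\th',\th+\pi]$. Therefore
\be G(\th,\th')-1=\chi_{\th'-\pi}\Big((\chi_\th S_\th)*G(\th+\pi,\th')\Big)\ .\ee
Since $\cB$ is an ideal in $\cM$, the right-hand side is bounded in $\cB$, together with its parameter derivatives. The set $1+\cB$ is stable under products, under bounded averages, and under powers of elements near $1$. Hence $p$, $N^{-1/2}$ and $g^{\pm1}$ lie in $1+\cB$. This completes the proof of (ii).

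\begin{thebibliography}{99}\small
\bibitem{V} M.A. Vasiliev, Phys. Lett. B {\bf 243} (1990) 378; Phys. Lett. B {\bf 285} (1992) 225.
\bibitem{ISS} C. Iazeolla, E. Sezgin and P. Sundell, \emph{Real forms of complex higher spin field equations and new exact solutions}, arXiv:0706.2983.
\bibitem{DV} V.E. Didenko and M.A. Vasiliev, \emph{Static BPS black hole in 4d higher-spin gauge theory}, arXiv:0906.3898.
\bibitem{IS11} C. Iazeolla and P. Sundell, \emph{Families of exact solutions to Vasiliev's 4D equations with spherical, cylindrical and biaxial symmetry}, arXiv:1107.1217.
\bibitem{IS17} C. Iazeolla and P. Sundell, \emph{4D higher spin black holes with nonlinear scalar fluctuations}, arXiv:1705.06713.
\bibitem{review} C. Iazeolla, E. Sezgin and P. Sundell, \emph{On exact solutions and perturbative schemes in higher spin theory}, arXiv:1711.03550.
\bibitem{DIS} D. De Filippi, C. Iazeolla and P. Sundell, \emph{Fronsdal fields from gauge functions in Vasiliev's higher-spin gravity}, arXiv:1905.06325.
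\bibitem{BKST} N. Boulanger, P. Kessel, E. Skvortsov and M. Taronna, \emph{Higher spin interactions in four dimensions: Vasiliev versus Fronsdal}, arXiv:1508.04139.
\bibitem{D22} V.E. Didenko, \emph{On holomorphic sector of higher-spin theory}, arXiv:2209.01966.
\bibitem{SS22} A. Sharapov and E. Skvortsov, \emph{Chiral higher spin gravity in (A)dS$_4$ and secrets of Chern--Simons matter theories}, arXiv:2205.15293.
\bibitem{SSSV} A. Sharapov, E. Skvortsov, A. Sukhanov and R. Van Dongen, \emph{More on chiral higher spin gravity and convex geometry}, arXiv:2209.15441.
\bibitem{DP} V.E. Didenko and M.A. Povarnin, \emph{All vertices for unconstrained symmetric gauge fields}, arXiv:2409.00808.
\bibitem{K25} A.V. Korybut, \emph{On consistency of the interacting (anti)holomorphic higher-spin sector}, arXiv:2505.13125.
\bibitem{SY24} E. Skvortsov and Y. Yin, \emph{Low spin solutions of higher spin gravity: BPST instanton}, arXiv:2403.17148.
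\bibitem{Tran} T. Tran, \emph{Self-dual pp-wave solutions in chiral higher-spin gravity}, arXiv:2501.06445.
\bibitem{SY25} E. Skvortsov and Y. Yin, \emph{Higher-spins on Taub-NUT and higher-spin Taub-NUT}, arXiv:2508.18804.
\bibitem{MPS} N. Misuna, D. Ponomarev and A. Solomin, \emph{Self-dual classical higher-spin multicopy}, arXiv:2604.13646.
\bibitem{Fal} I.S. Faliakhov, \emph{Self-dual higher spin theory: Poincar\'e invariance and new solutions}, arXiv:2606.04626.
\bibitem{DK} V.E. Didenko and A.V. Korybut, \emph{Self-dual gravity from higher-spin theory}, arXiv:2603.21822.
\bibitem{Diaz} F. Diaz, \emph{Self-dual higher-spin holography on squashed spheres}, arXiv:2612.29374.
\bibitem{BHMP} N. Boulanger, Y. Herfray, L. Mason and N. Parrini, \emph{Higher-spin self-dual gravity from holomorphic planes in twistor space}, arXiv:2606.19173.
\bibitem{PV} S.F. Prokushkin and M.A. Vasiliev, \emph{Higher spin gauge interactions for massive matter fields in 3D AdS space-time}, hep-th/9806236.
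\bibitem{SS19} A. Sharapov and E. Skvortsov, \emph{Formal higher spin gravities}, arXiv:1901.01426.
\bibitem{DGKV} V.E. Didenko, O.A. Gelfond, A.V. Korybut and M.A. Vasiliev, \emph{Limiting shifted homotopy in higher-spin theory and spin-locality}, arXiv:1909.04876.
\bibitem{Mason} L.J. Mason, \emph{Global anti-self-dual Yang--Mills fields in split signature and their scattering}, math-ph/0505039.
\bibitem{KS} M. Kontsevich and Y. Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.
\bibitem{D26} V.E. Didenko, \emph{Irregular higher-spin generating equations and chiral perturbation theory}, arXiv:2601.10680.
\end{thebibliography}

\end{document}
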